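\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem,booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lcm}{lcm}

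\def\bF{{\mathbb F}}
\def\bK{{\mathbb K}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fd{{\mathfrak d}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fsl{{\mathfrak{sl}}}

\begin{document}

\title[Optimal decay for cusps of congruence subgroups]{The optimal exponent for weighted cusp counts of congruence subgroups of $\SL_2$ over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao proved that the weighted number of cusps of a congruence subgroup of $\SL_2$ over a number field, divided by the index, decays like a power of the norm of the level. We determine the optimal exponent for every number field. It depends only on the degree $n$ and equals $\min\bigl(\frac12,\frac13+\frac1{3n}\bigr)$. For $n\ne2$ the estimate holds with exactly this exponent. For $n=2$ it holds up to a divisor function, and the estimate without this factor is false for imaginary quadratic fields. The proof attaches a binary quadratic form to the subgroup and uses it to bound from below the product of the widths of two cusps.
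\end{abstract}

\maketitle

\section{Introduction}

Let $\bK$ be a number field of degree $n$. A congruence subgroup $\Gamma$ of $\SL_2(\cO_\bK)$ acts on a product of hyperbolic planes and hyperbolic $3$-spaces, and the quotient has finitely many cusps. We ask how many there can be, relative to the index of $\Gamma$, when the level $\fn$ is given. Each cusp $\sigma$ is counted with a multiplicity $a_\sigma\ge1$, whose definition is recalled in \S\ref{sec:global-setting}. Over a real quadratic field it is the multiplicity occurring in Hirzebruch's resolution of the cusp \cite{Hirzebruch}.

Over $\bQ$ this question goes back to Cox--Parry \cite{CoxParry}. Zhao \cite[Theorem~A]{Zhao} proved, over any $\bK$, that
\begin{equation}\label{eq:zhao}
\sum_{\sigma\text{ cusp of }\Gamma}a_\sigma(\Gamma)\le C\,N(\fn)^{-c}\,[\SL_2(\cO_\bK):\Gamma]
\end{equation}
for some $C,c>0$ depending only on $\bK$. The exponent produced by his proof has order $n^{-5}$. The groups $\Gamma_0(\fa^2)$ suggest that the truth might be $c=1/2$. This is the right exponent only when $n\le2$. Set
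\[
c_n:=\min\Bigl(\frac12,\ \frac13+\frac1{3n}\Bigr),
\]
so that $c_1=c_2=1/2$, $c_3=4/9$ and $c_4=5/12$.

\begin{mainthm}[Theorems~\ref{thm:global} and~\ref{thm:optimal}]\label{thmA}
Let $\bK$ be a number field of degree $n$.
\begin{enumerate}
\item If $n\ne2$, there is a constant $C$ depending only on $\bK$ such that every congruence subgroup $\Gamma\subset\SL_2(\cO_\bK)$ of level $\fn$ satisfies
\[
\sum_{\sigma\text{ cusp of }\Gamma}a_\sigma(\Gamma)\le C\,N(\fn)^{-c_n}\,[\SL_2(\cO_\bK):\Gamma].
\]
If $n=2$, this holds with an extra factor $\tau(m)$, the number of divisors of the least positive integer $m\in\fn$. In particular \eqref{eq:zhao} then holds for every $c<1/2$.
\item For every $\bK$, the estimate \eqref{eq:zhao} is false for $c>c_n$, even if the multiplicities are dropped. If $\bK$ is imaginary quadratic, it is also false for $c=1/2$.
\end{enumerate}
\end{mainthm}

Part (i) holds for the larger class of arithmetic groups considered in \cite[\S4.11]{Zhao}. For $n\notin\{3,4\}$ one can take $C=C_nh_\bK$, where $h_\bK$ is the class number and $C_n$ depends only on $n$. We have not computed the constants.

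The local counterpart of Theorem~\ref{thmA} sharpens \cite[Theorem~B]{Zhao}, where the upper bound is $q^{B-\alpha e}$ with $B$ of order $n^2$ and $\alpha$ of order $n^{-2}$.

\begin{mainthm}[\S\ref{sec:local-examples}]\label{thmB}
Let $\fp$ be a prime of $\bK$ above $p$, of norm $q$ and local degree $d=[\bK_\fp:\bQ_p]$. Let $G_e=\SL_2(\cO_\bK/\fp^e)$ with $e\ge1$, and let $U_e$ be its upper unitriangular subgroup. If a subgroup $H\subset G_e$ does not contain the kernel of reduction modulo $\fp^{e-1}$, then
\[
\frac{|H\backslash G_e/U_e|}{[G_e:H]}\ll_d
\begin{cases}q^{-c_de}&\text{if }d\ne2,\\ e\,q^{-e/2}&\text{if }d=2.\end{cases}
\]
Both bounds are attained, up to a constant, whenever $6v_\fp(p)$ divides $e$.
\end{mainthm}

Power savings for local quantities of this kind are known in much greater generality, with exponents that are not optimized. For unipotent orbital integrals they are due to Finis--Lapid \cite[Corollary~5.28]{FinisLapid}; see \cite[Appendix~A]{Zhao} for the translation. Related estimates enter the work on Benjamini--Schramm convergence \cite{ABBGNRS,Fraczyk,FHR}.

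Here is an outline of the proof. The weighted count is controlled by the average of $1/w_v$ over primitive vectors $v$, where $w_v$ is the width of the corresponding cusp. Above each rational prime we find a binary quadratic form $Q$, with denominator essentially $\fn$, and an additive character $\psi$ such that $\psi(tQ(v))=0$ for every translation $t$ of $\Gamma$ at $v$. Conjugating the translations at one cusp by those at another gives a second, bilinear, relation. The linear relation cuts out a subgroup with cyclic quotient, so it may cost only the $n$-th root of a norm. The bilinear relation costs a full norm, shared between two cusps. Together they give Proposition~\ref{prop:two-cusps}, and integrating that inequality yields the exponent $c_n$. To avoid losing a constant at every prime, we then describe the subgroups which come close to equality.

Several ingredients are borrowed. The passage from cusps to a product of local double coset counts is Zhao's \cite[\S4]{Zhao}. The groups of translations at the cusps are the quasi-amplitudes of Mason--Schweizer \cite{MasonSchweizer}. Replacing an open subgroup by a Lie lattice, using Nori's theorem at large primes, and then counting solutions of polynomial congruences, is the strategy of Finis--Lapid \cite{FinisLapid}. The examples proving optimality are subgroups of index $m$ in a conjugate of $\Gamma(m)$ which have level $m^3$.

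Theorem~\ref{thmA} decides the validity of \eqref{eq:zhao} for every pair $(\bK,c)$, with one exception: $\bK$ real quadratic and $c=1/2$. We do not settle this case, and the following result explains the difficulty. For $\bK$ real quadratic, let $\iota(f)$ be the index of the totally positive units of $\bZ+f\cO_\bK$ in those of $\cO_\bK$. Call $p$ a \emph{Wieferich prime} of $\bK$ if $\iota(p^2)=\iota(p)$.

\begin{mainthm}[Appendix~\ref{app}]\label{thmC}
If $\bK$ is real quadratic and \eqref{eq:zhao} holds with $c=1/2$, then the sum of the reciprocals of the Wieferich primes of $\bK$ converges.
\end{mainthm}

The Wieferich primes $p>5$ of $\bQ(\sqrt5)$ are the Wall--Sun--Sun primes. As far as we know, they have not been shown to have density zero; the recent preprint \cite{WSS} shows that at least $4.07\%$ of primes are not of this kind.

\subsubsection*{Plan}
Section~\ref{sec:I} states the local theorem and constructs the form $Q$. Section~\ref{sec:II} proves the local theorem and Theorem~\ref{thmB}. Section~\ref{sec:global} is global and proves Theorem~\ref{thmA}. The appendix proves Theorem~\ref{thmC}.

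\subsubsection*{Notations}
The main symbols are listed below.

\begin{center}\small
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Notation}&\textbf{Ref.}&\textbf{Notation}&\textbf{Ref.}\\
\midrule
$X$, $\mu$, $\gamma$, $E_v$&\S\ref{sec:setup}&$\cS$, $Q$, $\Delta(u,v)$&\S\ref{sec:forms}\\
$M_v$, $w_v$, $\chi(H)$&\S\ref{sec:setup}&shells $\Omega_{\mathbf j}$&\S\ref{sec:shells}\\
$\psi$, $\fd(x)$, $\|x\|$, $\ord(x)$&\S\ref{sec:duality}&$a_\sigma$, $\tilde a_\sigma$, $\cR$, $\widetilde\cR$&\S\ref{sec:global-setting}\\
Lie lattice $\fh$&\S\ref{sec:lie}&$\iota_v$, $\iota'_v$, $\kappa$&\S\ref{sec:reduction}\\
\bottomrule
\end{tabular}
\end{center}

\section{Local estimates I: preparation}\label{sec:I}

\subsection{Setup and statement of the local theorem}\label{sec:setup}

In Sections~\ref{sec:I} and~\ref{sec:II}, $F=\prod_\fp F_\fp$ is a finite product of finite extensions of $\bQ_p$, of total degree $n$. We shall take $F=\bK_\fp$ or $F=\bK\otimes\bQ_p$. In these two sections implied constants depend only on $n$, and ``$p$ is large'' means that $p$ exceeds a constant depending only on $n$.

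Let $\cO=\prod\cO_\fp$ be the maximal order, let $q_\fp=|\cO/\fp|$, and normalize $|\cdot|_\fp$ so that a uniformizer has absolute value $q_\fp^{-1}$. Ideals of $\cO$ are assumed open, and $N(\fa)=|\cO/\fa|$. Put $G=\SL_2(\cO)$ and $\fg=\fsl_2(\cO)$, and let $G(\fa)$ be the kernel of reduction modulo $\fa$. The \emph{level} of an open subgroup $H\subset G$ is the largest ideal $\fn$ with $G(\fn)\subset H$.

Let $X=\prod X_\fp$ be the set of primitive column vectors $v=(x,y)\in\cO^2$, with its $G$-invariant probability measure $\mu=\prod\mu_\fp$. For $k\ge1$,
\begin{equation}\label{eq:ball}
\mu_\fp\{y\in\fp^k\}=\frac{q_\fp}{q_\fp+1}\,q_\fp^{-k}.
\end{equation}
Put $\gamma=\prod_\fp q_\fp/(q_\fp+1)=1+O(p^{-1})$. For $a\ge0$, the vectors $x(1,p^az)$ with $x\in\cO^*$ and $z\in\cO$ form a set of measure $\gamma p^{-an}$. On this set $z$ is distributed according to the Haar probability measure $\vol$ of $\cO$. For $a\ge1$ the set is $\{y\in p^a\cO\}$.

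Write $\langle u,v\rangle=\det(u,v)$, and for $v=(x,y)\in X$ put
\[
E_v=\begin{pmatrix}-xy&x^2\\-y^2&xy\end{pmatrix}.
\]
Then $E_uv=\langle u,v\rangle u$, $E_v^2=0$, and $gE_vg^{-1}=E_{gv}$ for $g\in G$. For an open subgroup $H\subset G$ define
\[
M_v=\{t\in\cO\mid I+tE_v\in H\},\qquad w_v=[\cO:M_v],\qquad \chi(H)=\int_X\frac{d\mu(v)}{w_v}.
\]
The set $M_v$ is a $\bZ_p$-submodule of $\cO$, and $w_v$ depends only on the line $\cO v$. If $U$ is the upper unitriangular group, the $U$-orbit of a coset $Hg$ has $w_{g(1,0)}$ elements. Hence
\begin{equation}\label{eq:double-coset}
\chi(H)=|H\backslash G/U|\,/\,[G:H].
\end{equation}

\begin{thm}\label{thm:local}
Let $H\subset G$ be open of level $\fn$, and let $p^b$ be the least power of $p$ in $\fn$. Put $\beta(H)=\chi(H)N(\fn)^{c_n}$.
\begin{enumerate}
\item We have $\beta(H)\ll1$ if $n\ne2$, and $\beta(H)\ll b+1$ if $n=2$.
\item If $p$ is large, then
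\[
\beta(H)\le\begin{cases}1&n=1,\\ b+1&n=2,\\ 1+O(p^{-1})&n=3,4,\\ 1+O(p^{-2})&n\ge5.\end{cases}
\]
If moreover $F$ is unramified, then $\beta(H)\le1+p^{-1}+O(p^{-2})$ for $n=3$, and $\beta(H)\le1+O(p^{-2})$ for $n=4$.
\item Suppose that $n\ge3$, $p$ is large and $\beta(H)>1$. Then there is an open set $X^\circ\subset X$ with $\int_{X^\circ}w_v^{-1}d\mu\ge\chi(H)/3$ such that, for $v\in X^\circ$, every $\varepsilon\in\cO$ with $\varepsilon M_v\subset M_v$ lies in $\bZ_p+p\cO$.
\end{enumerate}
\end{thm}

\subsection{Duality and denominators}\label{sec:duality}

Choose a generator $\vartheta$ of the inverse different of $\cO$, and define $\psi\colon F\to\bQ_p/\bZ_p$ by $\psi(x)=\Tr(\vartheta x)$. For a lattice $M\subset F$ put $M^\perp=\{x\mid\psi(xM)=0\}$. Then $\cO^\perp=\cO$, and $|M^\perp/\cO|=[\cO:M]$ if $M\subset\cO$.

For $x\in F$, let $\ord(x)$ be the order of $x$ in $F/\cO$, and put
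\[
\fd(x)=\{t\in\cO\mid tx\in\cO\},\qquad \|x\|=N(\fd(x))=\prod_\fp\max(1,|x|_\fp).
\]
The finite group $\psi(x\cO)$ is cyclic of exponent $\ord(x)$, and $\ord(x)\in\fd(x)$. Therefore
\begin{equation}\label{eq:ord}
|\psi(x\cO)|=\ord(x)\ge\|x\|^{1/n}.
\end{equation}
For a binary quadratic form $P$ over $F$, we write $\fd(P)$ for the intersection of the ideals $\fd(x)$ over its three coefficients $x$. We write $|P|_\fp$ for the largest absolute value of a coefficient.

\subsection{The Lie lattice spanned by the cusps}\label{sec:lie}

From now on $H\subset G$ is open of level $\fn$. Let $\fh\subset\fg$ be the $\bZ_p$-span of the elements $tE_v$ with $v\in X$ and $t\in M_v$. It is stable under $\Ad H$. The matrices $E_{(1,0)},E_{(0,1)},E_{(1,1)}$ form an $\cO$-basis of $\fg$, so $\fn\fg\subset\fh$. Let $\fm\supset\fn$ be the largest ideal with $\fm\fg\subset\fh$. We show that $\fm$ is essentially $\fn$.

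\begin{lem}\label{lem:generate}
The elements $I+tE_v$ with $t\in\fa$ and $v\in X$ topologically generate $G(\fa)$.
\end{lem}

\begin{proof}
We may assume that $F$ is a field. These elements generate $G(\fp^j)/G(\fp^{j+1})$ whenever $\fp^j\subset\fa$. For $j=0$ this holds because elementary matrices generate $\SL_2(\cO/\fp)$, and for $j\ge1$ because the $E_v$ span $\fg$.
\end{proof}

\begin{lem}\label{lem:powerful}
We have $2[\fh,\fh]\subset\fh$, $\exp(4p\fh)\subset H$, and $4p\fm\subset\fn$.
\end{lem}

\begin{proof}
For $Z=tE_v$ we have
\begin{equation}\label{eq:Ad}
\Ad(I\pm Z)=1\pm\ad Z+\tfrac12(\ad Z)^2.
\end{equation}
Subtracting the two formulas for $t\in M_v$ gives the first inclusion. Thus $\mathfrak l=4p\fh$ satisfies $[\mathfrak l,\mathfrak l]\subset2p\mathfrak l$, so it is a powerful Lie lattice. The exponential of a powerful Lie lattice is a pro-$p$ group, topologically generated by the exponentials of any basis \cite[Theorem~9.8]{DDMS}. By Nakayama's lemma $\fh$ has a basis of elements $Z=tE_v$ with $t\in M_v$, and $\exp(4pZ)=(I+Z)^{4p}\in H$. This proves the second inclusion. It gives $I+tE_v\in H$ for all $t\in4p\fm$ and $v\in X$, and Lemma~\ref{lem:generate} gives the third.
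\end{proof}

For large $p$ we cannot afford the factor $4p$. We use three classical results.
\begin{itemize}[leftmargin=*]
\item (Dickson \cite[Ch.~3, \S6]{Suzuki}.) For $p\ge7$, a finite subgroup of $\SL_2(\overline{\bF}_p)$ generated by elements of order $p$ is a $p$-group or is conjugate to $\SL_2(k)$ for a finite field $k$.
\item (Gonz\'alez-S\'anchez and Klopsch \cite[Theorems~A and~B]{GK}, after Lazard.) A torsion-free $p$-adic analytic pro-$p$ group of dimension less than $p$ is a $\bZ_p$-module for the addition $g+h=\lim_k(g^{p^k}h^{p^k})^{p^{-k}}$.
\item (Nori \cite[Theorems~A and~B]{Nori}; see also \cite[Theorems~3.6 and~3.7]{FinisLapid}.) Let $p$ be large in terms of $r$. If a nilpotent matrix $Z$ is an $\bF_p$-linear combination of logarithms of unipotent elements of a subgroup of $\GL_r(\bF_p)$, then $\exp Z$ belongs to that subgroup.
\end{itemize}
The next statement is a special case of the correspondence in \cite[\S4]{FinisLapid}. We include a proof because we need $p$ to be large only in terms of $n$.

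\begin{prop}\label{prop:same-level}
If $p$ is large, then $\fm=\fn$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:generate}, it suffices to show that $I+Z\in H$ whenever $Z=tE_v\in\fh$ with $t\in\cO$. We may replace $H$ by the closed subgroup generated by its elements $I+tE_v$. This subgroup is open by Lemma~\ref{lem:generate}, and it has the same $M_v$ and the same $\fh$.

\emph{Step 1: splitting $H$.} By Dickson's theorem, the image of $H$ modulo each $\fp$ is a $p$-group or is isomorphic to some $\SL_2(k)$. Write $\cO=\cO'\times\cO''$ accordingly, and let $H'$ and $H''$ be the projections of $H$. The group $H'$ is pro-$p$. For $\fp$ of the second kind, $H$ acts irreducibly and non-trivially on $\fsl_2(\cO/\fp)$ over $\cO/\fp$. As an $\bF_p[H]$-module, this space is a sum of scalar multiples of one simple submodule. So it has no trivial composition factor.

Filter $H''$ by its intersections with principal congruence subgroups, multiplying the level by one prime at a time. Each successive quotient is either a normal subgroup of some $\SL_2(k)$, hence perfect or of order at most $2$, or a submodule of some $\fsl_2(\cO/\fp)$. None admits a non-zero conjugation-invariant homomorphism to $\bZ/p$. Thus $H''$ has no quotient of order $p$, and $H=H'\times H''$ by Goursat's lemma. The lattices $M_v$ and $\fh$ split in the same way, so we may treat the two factors separately.

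\emph{Step 2: the case $\cO=\cO'$.} For $p>3n+1$, the group $G\subset\GL_{2n}(\bZ_p)$ has no element of order $p$, and $H$ has dimension $3n<p$. The matrix logarithm turns Lazard's addition into matrix addition, by the Campbell--Hausdorff formula. Hence $\log H$ is a $\bZ_p$-module, and it contains $\fh$. Write $Z=\log h$ with $h\in H$. Then $h$ commutes with $I+Z$, and $h^{p^k}=\exp(p^kZ)=(I+Z)^{p^k}$ for large $k$. Since $G$ has no $p$-torsion, $h=I+Z$.

\emph{Step 3: the case $\cO=\cO''$.} As $p$ is odd, $\fh$ is a Lie subalgebra. Let $\fh^*$ be its normalizer in $\fg$. By \eqref{eq:Ad}, $H$ acts trivially on $\fh^*/\fh$. But $\fg/\fn\fg$ has no trivial composition factor by Step~1, so $\fh^*=\fh$.

Consider the $\bZ_p$-lattice $\cO^2\oplus\fh$, of rank $5n$. For $Z=tE_v\in\fh$, the element $I+Z$ acts on it as the exponential of the operator $Z\oplus\ad Z$, whose cube is zero. By the definition of $\fh$ and Nori's theorem, there is $h\in H$ such that $g=h^{-1}(I+Z)$ acts trivially on the reduction of this lattice modulo $p$. So $g=\exp(pY)$ with $Y\in\fg$, and $p\ad Y=\log\Ad g$ maps $\fh$ into $p\fh$. Thus $Y\in\fh^*=\fh$, and $g\in H$ by Lemma~\ref{lem:powerful}.
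\end{proof}

\subsection{A quadratic form attached to \texorpdfstring{$H$}{H}}\label{sec:forms}

Let $\cS$ be the additive group of binary quadratic forms $Q$ over $F$ such that
\begin{equation}\label{eq:linear}
Q(v)\in M_v^\perp\qquad\text{for all }v\in X.
\end{equation}

\begin{prop}\label{prop:form}
There is $Q\in\cS$ with $\fn\subset\fd(Q)$ and $N(\fd(Q))\gg N(\fn)$. If $p$ is large, then after conjugating $H$ in $G$ we may take
\begin{equation}\label{eq:diagonal}
Q=\alpha(y^2-\delta x^2),\qquad \alpha\cO=\fn^{-1},\quad\delta\in\cO.
\end{equation}
\end{prop}

\begin{proof}
The formula $Q(v)=\lambda(E_v)$ identifies quadratic forms $Q$ with $F$-linear forms $\lambda$ on $\fsl_2(F)$. The form $Q$ has coefficients in $\cO$ exactly when $\lambda(\fg)\subset\cO$. Under the perfect pairing $\psi(\lambda(Z))$, the lattice $\cS$ is the annihilator of $\fh$. So $\fm=\bigcap_{Q\in\cS}\fd(Q)$, that is, $T_\fp:=\max_{Q\in\cS}|Q|_\fp$ equals $q_\fp^{v_\fp(\fm)}$.

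Let $p^k\le n<p^{k+1}$. For each $\fp$, the subgroup of $\cS$ defined by $|Q|_\fp<|p^k|_\fp T_\fp$ has index at least $p^{k+1}>n$. There are at most $n$ such subgroups, so some $Q\in\cS$ lies in none of them. Then $p^k\fd(Q)\subset\fm\subset\fd(Q)$. If $p$ is bounded in terms of $n$, the first assertion follows from $4p\fm\subset\fn$.

If $p$ is large, then $k=0$ and $\fm=\fn$, so $|Q|_\fp=q_\fp^{v_\fp(\fn)}$ for all $\fp$. Choose $v_2\in X$ with $|Q(v_2)|_\fp=|Q|_\fp$ for all $\fp$. As $p$ is odd, there is $v_1\in X$ orthogonal to $v_2$ with $\langle v_1,v_2\rangle=1$. In this basis $Q$ has the form \eqref{eq:diagonal}.
\end{proof}

Fix such a form $Q$, and write $\fd(Q)=\prod\fp^{e_\fp}$. Let $Q(u,v)=Q(u+v)-Q(u)-Q(v)$ be its polar form, and put
\[
\Delta(u,v)=2\langle u,v\rangle\,Q(u,v).
\]
For fixed $u\in X$, this is a quadratic form in $v$ with discriminant $16\,Q(u)^2$, as one sees by taking $u=(1,0)$.

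\begin{lem}\label{lem:bilinear}
If $u\in X$ and $s\in M_u$, then $s\Delta(u,\cdot)\in\cS$.
\end{lem}

\begin{proof}
For $h\in H$ we have $M_{hv}=M_v$, so $Q\circ h\in\cS$. Take $h=I+sE_u$. Then $h^{\pm1}v=v\pm s\langle u,v\rangle u$, and $Q(hv)-Q(h^{-1}v)=s\Delta(u,v)$.
\end{proof}

\subsection{Small values of quadratic forms}

\begin{lem}\label{lem:sublevel}
Assume that $F$ is a field with $q$ residue classes, and let $P\ne0$ be a binary quadratic form over $F$.
\begin{enumerate}
\item If $\disc P\ne0$, then $\mu\{|P(v)|\le\epsilon\}\le2\epsilon\,|\disc P|^{-1/2}$ for all $\epsilon>0$.
\item If $|P|=1$ and $j\ge0$, then $\mu\{|P(v)|\le q^{-j}\}\le q^{-j/2}$. If $j$ is odd or $|\disc P|>q^{-j}$, this measure is at most $2q^{-(j+1)/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
By scaling we may assume $|P|=1$ in (i) too. Over an extension of $F$, write $P=\ell_1\ell_2$ with primitive integral linear forms $\ell_i$. Put $D=|\det(\ell_1,\ell_2)|=|\disc P|^{1/2}$ and $B_i(\eta)=\{v\in X\mid|\ell_i(v)|\le\eta\}$. Using coordinates of which $\ell_i$ is the first, one checks the following:
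\begin{itemize}
\item if $u,v\in B_i(\eta)$, then $|\langle u,v\rangle|\le\eta$;
\item $\max(|\ell_1(v)|,|\ell_2(v)|)\ge D$ for all $v\in X$;
\item $B_1(\eta)=B_2(\eta)$ if $\eta\ge D$.
\end{itemize}
By the first fact and \eqref{eq:ball}, $\mu(B_i(\eta))\le\frac q{q+1}q^{-k}$ if $\eta<1$ and $q^{-k}$ is the largest integral power of $q$ not exceeding $\eta$. In particular $\mu(B_i(\eta))\le\eta$ for all $\eta$. By the second fact,
\[
\{|P(v)|\le\epsilon\}\subset B_1(\epsilon/D)\cup B_2(\epsilon/D),
\]
which gives (i).

For (ii), suppose first that $D>q^{-j/2}$. Then $q^{-j}/D<q^{-j/2}$, so $k\ge(j+1)/2$. The measure is at most $\frac{2q}{q+1}q^{-(j+1)/2}$, and this is at most $q^{-j/2}$. If $D\le q^{-j/2}$, the third fact shows that the set is contained in $B_1(q^{-j/2})$, which has measure at most $q^{-\lceil j/2\rceil}$.
\end{proof}

For general $F$, taking the product over $\fp$ gives
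\begin{equation}\label{eq:sublevel}
\mu\{P(v)\in\cO\}\le N(\fd(P))^{-1/2}.
\end{equation}
We also need an exact formula.

\begin{lem}\label{lem:gamma0}
If $t$ generates an ideal $\fa$ of $\cO$, then $\int_X\|t^{-2}y^2\|^{-1}d\mu=N(\fa)^{-1}$.
\end{lem}

\begin{proof}
We may assume that $F$ is a field and that $\fa=\fp^a$ with $a\ge1$. By \eqref{eq:ball} the integral equals
\[
\frac1{q+1}\Bigl(q\cdot q^{-2a}+\sum_{k=1}^{a-1}(q-1)q^{-k}q^{2k-2a}+q^{1-a}\Bigr)=q^{-a}.\qedhere
\]
\end{proof}

\section{Local estimates II: proofs}\label{sec:II}

\subsection{Lower bounds for cusp widths}

By \eqref{eq:linear} and \eqref{eq:ord},
\begin{equation}\label{eq:one-cusp}
w_v\ge\ord Q(v)\ge\|Q(v)\|^{1/n}.
\end{equation}
For $n\ge3$ we need an inequality involving two cusps.

\begin{prop}\label{prop:two-cusps}
For all $u,v\in X$,
\[
w_uw_v\ge\|\Delta(u,v)\|^{1-2/n}\,\|Q(u)\|^{1/n}\,\|Q(v)\|^{1/n}.
\]
\end{prop}

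\begin{proof}
Write $\Delta=\Delta(u,v)$ and $\fd=\fd(\Delta)$. The pairing $(s,t)\mapsto\psi(st\Delta)$ is perfect on $\cO/\fd$. By Lemma~\ref{lem:bilinear}, the images of $M_u$ and $M_v$ are orthogonal for it. Hence
\[
[\cO:M_u+\fd]\,[\cO:M_v+\fd]\ge N(\fd)=\|\Delta\|.
\]
Let $t_0$ generate $\fd$. The character $t\mapsto\psi(tQ(u))$ vanishes on $M_u$, so \eqref{eq:ord} gives
\[
[M_u+\fd:M_u]=[\fd:\fd\cap M_u]\ge|\psi(Q(u)\fd)|\ge\|t_0Q(u)\|^{1/n}\ge\Bigl(\frac{\|Q(u)\|}{\|\Delta\|}\Bigr)^{1/n}.
\]
The same holds for $v$. Multiply the three inequalities.
\end{proof}

\subsection{Degrees one and two}\label{sec:small-degree}

Let $n\le2$. Since $p^b\in\fn\subset\fd(Q)$, the order of $Q(v)$ divides $p^b$. By \eqref{eq:one-cusp} and \eqref{eq:sublevel},
\begin{equation}\label{eq:linear-sum}
\chi(H)\le\sum_{k=0}^bp^{-k}\mu\{p^kQ(v)\in\cO\}\le N(\fd(Q))^{-1/2}\sum_{k=0}^bp^{k(n/2-1)}.
\end{equation}
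With Proposition~\ref{prop:form}, this proves Theorem~\ref{thm:local}(i) for $n\le2$, and (ii) for $n=2$.

Now let $n=1$ and let $p$ be large, so that $\fn=p^b\bZ_p$ and $Q$ is as in \eqref{eq:diagonal}. If $b$ is odd or $\delta\notin\fn$, then Lemma~\ref{lem:sublevel}(ii) bounds the term $k=0$ of \eqref{eq:linear-sum} by $2p^{-(b+1)/2}$. Thus $\beta(H)=O(p^{-1/2})$, which is less than $1$. Otherwise $w_v\ge\|Q(v)\|=\|p^{-b}y^2\|$ with $b$ even, and Lemma~\ref{lem:gamma0} gives $\beta(H)\le1$. This proves (ii) for $n=1$.

\subsection{Decomposition into shells}\label{sec:shells}

Let $n\ge3$. For a tuple $\mathbf j=(j_\fp)$ with $0\le j_\fp\le e_\fp$, define the \emph{shell}
\[
\Omega_{\mathbf j}=\prod_\fp\Omega_{\fp,j_\fp},\qquad
\Omega_{\fp,j}=\{v\in X_\fp\mid\max(1,|Q(v)|_\fp)=q_\fp^{e_\fp-j}\}.
\]
The shells partition $X$, and $\mu_\fp(\Omega_{\fp,j})\le q_\fp^{-j/2}$ by Lemma~\ref{lem:sublevel}(ii).

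\begin{prop}\label{prop:shell}
We have
\[
\int_{\Omega_{\mathbf j}}\frac{d\mu(v)}{w_v}\ll N(\fd(Q))^{-c_n}\prod_\fp q_\fp^{-|3j_\fp-2e_\fp|/36}.
\]
\end{prop}

\begin{proof}
Put $\theta=1-2/n\in[1/3,1)$, so that $2c_n=1-\theta/3$. By Proposition~\ref{prop:two-cusps}, the square of the integral is at most $\prod_\fp J_\fp$, where, dropping the index $\fp$,
\[
J=q^{-(1-\theta)(e-j)}\iint_{\Omega_j\times\Omega_j}\max(1,|\Delta(u,v)|)^{-\theta}\,d\mu(u)\,d\mu(v).
\]

If $3j\ge2e$, we bound the integrand by $1$ and obtain
\[
J\le q^{-(1-\theta)(e-j)-j}=q^{-2c_ne-\theta(j-2e/3)}.
\]

If $3j<2e$, then $|Q(u)|=q^{e-j}$ for $u\in\Omega_j$. The form $\Delta(u,\cdot)$ has discriminant $16Q(u)^2$. So Lemma~\ref{lem:sublevel}(i) gives $\mu\{v\mid|\Delta(u,v)|\le\epsilon\}\le A\epsilon$, where $A=2|4|^{-1}q^{j-e}\ll q^{j-e}$. Therefore
\[
\int_{\Omega_j}|\Delta(u,v)|^{-\theta}d\mu(v)\le\int_0^\infty\min\bigl(q^{-j/2},A\lambda^{-1/\theta}\bigr)\,d\lambda=\frac{A^\theta q^{-j(1-\theta)/2}}{1-\theta}.
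\]
Integrating over $u$ gives
\[
J\ll q^{-(e-j)}q^{-j(2-\theta)/2}=q^{-e+\theta j/2}=q^{-2c_ne-\theta(2e/3-j)/2}.
\]
In both cases $J^{1/2}\ll q^{-c_ne-\theta|3j-2e|/12}$, and $\theta\ge1/3$.
\end{proof}

Summing over $\mathbf j$ proves Theorem~\ref{thm:local}(i) for $n\ge3$.

\subsection{Subgroups close to equality}\label{sec:critical}

It remains to prove Theorem~\ref{thm:local}(ii) and (iii) for $n\ge3$. In this subsection we assume that $n\ge3$, that $p$ is large, and that $\beta(H)>1$. In particular $\fn\ne\cO$. We take $Q$ as in \eqref{eq:diagonal}.

\begin{lem}\label{lem:critical}
There is $a\ge1$ such that $\fn=p^{3a}\cO$ and $\delta=p^{2a}\delta_0$ with $\delta_0\in\cO$. Moreover the set
\[
B=\{z\in\cO\mid z^2-\delta_0\in\cO^*,\ w_{(1,p^az)}=p^a\}
\]
satisfies $\vol(B)>1/2$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:shell}, the shells with $3j_\fp\ne2e_\fp$ for some $\fp$ contribute $O(p^{-1/36})N(\fn)^{-c_n}$ to $\chi(H)$ in total. Hence $\fn=\fa^3$ for some ideal $\fa$, and the remaining shell $\Omega=\{v\mid\fd(Q(v))=\fa\}$ satisfies
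\begin{equation}\label{eq:main-shell}
\int_\Omega\frac{d\mu(v)}{w_v}\ge\frac23N(\fn)^{-c_n}=\frac23N(\fa)^{-1-1/n}.
\end{equation}
Let $p^a$ be the least power of $p$ in $\fa$. We have $\mu(\Omega)\le N(\fa)^{-1}$, and $w_v\ge p^a\ge N(\fa)^{1/n}$ on $\Omega$ by \eqref{eq:one-cusp}. If $\fa\ne p^a\cO$, then $p^a\ge p^{1/n}N(\fa)^{1/n}$. If $\delta\notin\fa^2$, then $\mu(\Omega)\le2p^{-1/2}N(\fa)^{-1}$ by Lemma~\ref{lem:sublevel}(ii). Either possibility contradicts \eqref{eq:main-shell}, so the first assertion holds.

Thus $\Omega$ consists of the vectors $x(1,p^az)$ with $x$ and $z^2-\delta_0$ units. If $z\notin B$, such a vector has width at least $p^{a+1}$. The integral in \eqref{eq:main-shell} is therefore at most $p^{-a(n+1)}(\vol(B)+p^{-1})$, and the second assertion follows.
\end{proof}

The presence of so many cusps of minimal width restricts all the forms in $\cS$, and through them all the other cusps. For $v=(x,y)\in X$ put
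\[
\fb_v=\fd(p^{-2a}y^2).
\]

\begin{lem}\label{lem:rigidity}
We have $M_v\subset\fb_v$ for every $v\in X$.
\end{lem}

\begin{proof}
For $P\in\cS$, let $f_P$ be the class of the polynomial $P(1,p^az)$ in $F[z]/\cO[z]$. These classes form a finite $p$-group $\overline\cS$. The element $f_Q=\alpha p^{2a}(z^2-\delta_0)$ has order $p^a$. We claim that it generates $\overline\cS$.

If not, there is a subgroup $T\subset\overline\cS$ of order $p^{a+1}$ containing $f_Q$. By \eqref{eq:linear}, evaluation at a point $z\in B$ maps $T$ to $M_{(1,p^az)}^\perp/\cO$, which has order $p^a$. So it kills a subgroup of order $p$ of $T$. The $p$-torsion subgroup $T[p]$ has order at most $p^2$, so there are at most $p+1$ subgroups of order $p$. Each is generated by some $p^{-1}g$, where $g\in\cO[z]$ has degree at most $2$ and is non-zero modulo $p$.

Applying \eqref{eq:sublevel} to the homogenization of $p^{-1}g$, we get
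\[
\vol\{z\mid g(z)\in p\cO\}\le\begin{cases}\gamma^{-1}p^{-1/2}&\text{always},\\ \gamma^{-1}p^{-n/2}&\text{if the $z^2$-coefficient of $g$ is a unit.}\end{cases}
\]
For each $\fp$, the $z^2$-coefficient of $g$ modulo $\fp$ defines a homomorphism $T[p]\to\cO/\fp$. It is non-zero on $p^{a-1}f_Q$, so it kills at most one subgroup of order $p$. The second bound thus applies to all but at most $n$ of the subgroups, and
\[
\vol(B)\le\gamma^{-1}\bigl(np^{-1/2}+(p+1)p^{-n/2}\bigr).
\]
Since $n\ge3$ and $p$ is large, this contradicts Lemma~\ref{lem:critical}. The claim follows.

As $f_Q$ has no linear term, the middle coefficient of every form in $\cS$ lies in $p^{-a}\cO$. Let $v=(x,y)$ and $t\in M_v$. By Lemma~\ref{lem:bilinear}, $\cS$ contains the form
\[
(x',y')\longmapsto t\Delta\bigl(v,(x',y')\bigr)=4\alpha t\,(xy'-yx')(yy'-\delta xx').
\]
Its middle coefficient is $-4\alpha t(y^2+\delta x^2)$. So $t(y^2+\delta x^2)\in p^{2a}\cO$, and hence $ty^2\in p^{2a}\cO$.
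\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:local}]
Lemma~\ref{lem:rigidity} and \eqref{eq:linear} give
\[
w_v\ge N(\fb_v)\,|\psi(Q(v)\fb_v)|.
\]
If $y\notin p^a\cO$, choose $\fp$ with $|y|_\fp>|p^a|_\fp$. Then $Q(v)\fb_v\cO_\fp=p^{-a}\cO_\fp$, so $w_v\ge p^aN(\fb_v)$. If $v=x(1,p^az)$, then $\fb_v=\cO$ and $w_v\ge\ord(p^{-a}(z^2-\delta_0))$, so
\[
\frac1{w_v}\le p^{-a}\Bigl(\frac1{N(\fb_v)}+\sum_{k\ge1}p^k\,\mathbf 1[z^2-\delta_0\in p^k\cO]\Bigr).
\]
We have $\int_X N(\fb_v)^{-1}d\mu=p^{-an}$ by Lemma~\ref{lem:gamma0}, and $N(\fn)^{-c_n}=p^{-a(n+1)}$. Therefore
\[
\beta(H)\le1+\sum_{k\ge1}p^k\rho_k,\qquad\rho_k:=\mu\{y^2-\delta_0x^2\in p^k\cO\}.
\]

By Lemma~\ref{lem:sublevel}(ii), $\rho_k\le p^{-kn/2}$. If $n$ is odd, some $v_\fp(p)$ is odd, and the same lemma gives $\rho_1\le2p^{-(n+1)/2}$. The sum is therefore $O(p^{-1})$ for $n=3,4$ and $O(p^{-2})$ for $n\ge5$. If $F$ is unramified and $k$ is odd, the lemma gives $\rho_k\le2^np^{-(k+1)n/2}$. The sum is then $O(p^{-2})$ for $n=4$. For $n=3$ the term $k=2$ is at most $p^{-1}$, and the others total $O(p^{-2})$. This proves (ii).

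For (iii), let $X^\circ=\{x(1,p^az)\mid x\in\cO^*,\ z\in B\}$. Then
\[
\int_{X^\circ}w_v^{-1}d\mu\ge\frac\gamma2\,p^{-a(n+1)}\ge\frac{\chi(H)}3
\]
by (ii). For $v\in X^\circ$ we have $Q(v)\in p^{-a}\cO^*$ and $|M_v^\perp/\cO|=p^a$, so $M_v^\perp=\cO+\bZ_pQ(v)$. If $\varepsilon M_v\subset M_v$, then $\varepsilon Q(v)\in M_v^\perp$, and so $\varepsilon\in\bZ_p+p^a\cO$.
\end{proof}

\subsection{Extremal subgroups and proof of Theorem~\ref{thmB}}\label{sec:local-examples}

Now $p$ and $n$ are arbitrary. For $a\ge1$, let $H^0_a$ consist of the $g\in G$ with $g_{21}\in p^{2a}\cO$. It has level $p^{2a}\cO$, and its lattices $M_v$ are the ideals $\fb_v=\fd(p^{-2a}y^2)$. By Lemma~\ref{lem:gamma0},
\begin{equation}\label{eq:H0}
\chi(H^0_a)=p^{-an}.
\end{equation}
On the subgroup of $H^0_a$ where $g_{11}\equiv g_{22}\equiv1\pmod{p^a}$, the map $g\mapsto\psi(p^{-3a}g_{21})$ is a homomorphism onto a cyclic group of order $p^a$. Let $H_a$ be its kernel.

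\begin{prop}\label{prop:example}
The group $H_a$ has level $p^{3a}\cO$, and
\[
\chi(H_a)\ge p^{-a(n+1)}\Bigl(1+\gamma(1-p^{-2})\sum_{1\le k\le a/2}p^{(2-n)k}\Bigr).
\]
\end{prop}

\begin{proof}
Clearly $G(p^{3a}\cO)\subset H_a$. If $G(\fa)\subset H_a$, the lower unitriangular matrices show that $\psi(p^{-3a}\fa)=0$, so $\fa\subset p^{3a}\cO$.

Since $ty^2\in p^{2a}\cO$ implies $ty\in p^a\cO$, we have
\begin{equation}\label{eq:example-M}
M_v=\{t\in\fb_v\mid\psi(p^{-3a}ty^2)=0\}.
\end{equation}
So $w_v\le p^aN(\fb_v)$ for all $v$. If $y\in p^{a+k}\cO$ with $2k\le a$, then $w_v\le p^{a-2k}$. Hence
\[
\frac1{w_v}\ge p^{-a}\Bigl(\frac1{N(\fb_v)}+\sum_{1\le k\le a/2}(p^{2k}-p^{2k-2})\,\mathbf 1[y\in p^{a+k}\cO]\Bigr).
\]
Integrate, using Lemma~\ref{lem:gamma0}.
\end{proof}

Thus $\beta(H_a)\ge1$ for $n\ge2$. For $n=2$ we have $\gamma(1-p^{-2})\ge\frac{p-1}{p+1}\ge\frac13$, so
\begin{equation}\label{eq:quadratic-example}
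\beta(H_a)\ge1+\tfrac13\lfloor a/2\rfloor.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take $F=\bK_\fp$. The inverse image of $H$ in $G$ has level $\fp^e$, so the upper bounds follow from \eqref{eq:double-coset} and Theorem~\ref{thm:local}(i). They are attained by $H^0_a$ if $d=1$, and by $H_a$ if $d\ge2$.
\end{proof}

\section{Cusp numbers with multiplicity}\label{sec:global}

\subsection{The global setting}\label{sec:global-setting}

We follow \cite[\S\S4.2 and~4.4]{Zhao}. Let $L\subset\bK^2$ be an $\cO_\bK$-lattice and put $\cG=\SL(L)$. Theorem~\ref{thmA} is the case $L=\cO_\bK^2$. Let $\Gamma\subset\cG$ be a congruence subgroup. Its level $\fn$ is the largest ideal such that $\Gamma$ contains the kernel of $\cG\to\SL(L/\fn L)$. We do not assume that $-I\in\Gamma$.

The cusps of $\Gamma$ are its orbits on $\bP^1(\bK)$. For $\xi\in\bP^1(\bK)$, choose $g\in\SL_2(\bK)$ with $g\infty=\xi$, and let
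\[
M_\xi=\Bigl\{t\in\bK\ \Big|\ g\begin{pmatrix}1&t\\0&1\end{pmatrix}g^{-1}\in\Gamma\Bigr\}.
\]
Let $W_\xi\subset\cO_\bK^*$ be the group of eigenvalues, on the line $\xi$, of the elements of $\Gamma$ fixing $\xi$. Put $V_\xi=W_\xi^2$. Let $U^+$ be the group of totally positive units, and let $U^+_M$ be the stabilizer in $U^+$ of a lattice $M$. The \emph{multiplicity} $a_\xi$ and the larger weight $\tilde a_\xi$ are
\[
a_\xi=[U^+_{M_\xi}:V_\xi]\ \le\ \tilde a_\xi=[U^+:V_\xi].
\]
They depend only on the cusp. Summing over the cusps of $\Gamma$, we put
\[
\cR(\Gamma)=\frac{\sum_\sigma a_\sigma}{[\cG:\Gamma]},\qquad\widetilde\cR(\Gamma)=\frac{\sum_\sigma\tilde a_\sigma}{[\cG:\Gamma]}.
\]

The most general groups in \cite{Zhao} are the following. Let $\Lambda\subset\PGL_2(\bK)$ be commensurable with $\PSL_2(\cO_\bK)$. Assume that its elements have representatives of totally positive determinant and normalize an Eichler order $\cE\subset\End(L)$. Assume also that the inverse image $\Gamma$ of $\Lambda$ in $\cG$ is a congruence subgroup. In the chart $g$, the stabilizer of $\xi$ in $\Lambda$ acts by affine maps of $\bK$. Its translations form a lattice $M_\xi(\Lambda)$, and its linear parts form a group $V_\xi(\Lambda)$. The multiplicities $a_\xi(\Lambda)$ are defined from these as above, and $\cR(\Lambda)$ is their sum over the cusps of $\Lambda$, divided by $[\cG:\Gamma]$.

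\subsection{Reduction to the local problem}\label{sec:reduction}

Put $\widehat\cO=\cO_\bK\otimes\widehat\bZ$ and fix an $\widehat\cO$-basis of $L\otimes\widehat\bZ$. By strong approximation $\cG$ is dense in $\SL_2(\widehat\cO)$. Let $H$ be the closure of $\Gamma$, and let $H_p$ be its intersection with the factor $\SL_2(\cO_\bK\otimes\bZ_p)$. The group $H_p$ has level $\fn\otimes\bZ_p$.

Define $X$, $\mu$, $M_v$, $w_v$ and $\chi(\Gamma):=\chi(H)$ as in \S\ref{sec:setup}, with $\widehat\cO$ in place of $\cO$. An open subgroup of $\widehat\cO$ is the product of its pro-$p$ parts. So $M_v=\prod_pM_{v_p}$, where $M_{v_p}$ is formed with $H_p$, and
\begin{equation}\label{eq:product}
\chi(\Gamma)=N(\fn)^{-c_n}\prod_{p\mid N(\fn)}\beta(H_p).
\end{equation}
Let $\iota_v$ be the index in $U^+$ of the stabilizer of $M_v$. Let $\iota'_v\le\iota_v$ be the index of the stabilizer of $\prod_{p\ne2}M_{v_p}$. Put
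\[
\kappa=h_\bK\,[U^+:(\cO_\bK^*)^2]\le2^nh_\bK.
\]

\begin{prop}\label{prop:reduction}
We have $\frac\kappa2\chi(\Gamma)\le\widetilde\cR(\Gamma)\le\kappa\chi(\Gamma)$, and
\[
\frac\kappa2\int_X\frac{d\mu(v)}{w_v\iota_v}\le\cR(\Gamma)\le\kappa\int_X\frac{d\mu(v)}{w_v\iota'_v}.
\]
The last upper bound also holds for $\cR(\Lambda)$.
\end{prop}

\begin{proof}
Let $\xi\in\bP^1(\bK)$, and let $P_\xi$ be its stabilizer in $\cG$. The module $L_\xi=L\cap\xi$ is a direct summand of $L$. So the eigenvalue map $P_\xi\to\cO_\bK^*$ is onto, with kernel $I+\Hom(L/L_\xi,L_\xi)$. Choose $v\in X$ generating $L_\xi\otimes\widehat\bZ$. The completion of $\Hom(L/L_\xi,L_\xi)$ is $\widehat\cO E_v$, and this identifies $M_\xi\otimes\widehat\bZ$ with $M_v$, compatibly with multiplication by units. Writing $w_\xi,\iota_\xi,\iota'_\xi$ for $w_v,\iota_v,\iota'_v$, we get
\[
[P_\xi:P_\xi\cap\Gamma]=w_\xi\,[\cO_\bK^*:W_\xi],\qquad
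\tilde a_\xi=\frac\kappa{h_\bK}[\cO_\bK^*:\pm W_\xi],\qquad a_\xi=\frac{\tilde a_\xi}{\iota_\xi}.
\]

The group $\cG$ has $h_\bK$ cusps, indexed by the ideal class of $L_\xi$. Let $\xi_0$ represent one of them. A $\Gamma$-cusp $\Gamma\xi\subset\cG\xi_0$ equals $\Gamma r\xi_0$ for exactly $[P_\xi:P_\xi\cap\Gamma]$ cosets $\Gamma r$. So, for $\phi=1$, $1/\iota$ or $1/\iota'$, the sum of $\phi_\sigma\tilde a_\sigma$ over these cusps lies between one half of the quantity
\[
\frac\kappa{h_\bK}\sum_{r\in\Gamma\backslash\cG}\frac{\phi_{r\xi_0}}{w_{r\xi_0}}=\frac\kappa{h_\bK}\,[\cG:\Gamma]\int_X\frac{\phi_v}{w_v}\,d\mu(v)
\]
and the quantity itself. The equality holds because $\cG$ is dense in $\SL_2(\widehat\cO)$. Summing over $\xi_0$ proves the assertions about $\Gamma$.

Every cusp of $\Lambda$ contains a cusp of $\Gamma$, so it remains to prove $a_\xi(\Lambda)\le\tilde a_\xi/\iota'_\xi$. At each prime, $\bK_\fp^*\cE_\fp^*$ has index at most $2$ in the normalizer of $\cE_\fp$ \cite[\S23.4]{Voight}. Hence the square of a unipotent matrix normalizing $\cE$ lies in $\cE$. It follows that $2M_\xi(\Lambda)\subset M_\xi\subset M_\xi(\Lambda)$, and therefore $[U^+:U^+_{M_\xi(\Lambda)}]\ge\iota'_\xi$. Since $V_\xi\subset V_\xi(\Lambda)$, the inequality follows.
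\end{proof}

\subsection{Global decay}

Let $m$ be the least positive integer in $\fn$. We first find the order of magnitude for the larger weights $\tilde a_\sigma$.

\begin{prop}\label{prop:tilde}
We have
\[
\widetilde\cR(\Gamma)\asymp_nh_\bK\,\chi(\Gamma)\ll h_\bK\,N(\fn)^{-c_n}\times\begin{cases}1&n=1\text{ or }n\ge4,\\ \tau(m)&n=2,\\ \log\log(3N(\fn))&n=3.\end{cases}
\]
The implied constant depends on $\bK$ if $n\in\{3,4\}$, and only on $n$ otherwise. For every $\bK$, the bound is attained up to a constant by a sequence of congruence subgroups of $\SL_2(\cO_\bK)$ with $N(\fn)\to\infty$.
\end{prop}

\begin{proof}
Use Proposition~\ref{prop:reduction} and \eqref{eq:product}. Apply Theorem~\ref{thm:local}(i) at the small primes, and also at the ramified primes if $n\in\{3,4\}$. Apply Theorem~\ref{thm:local}(ii) at the others. For $n=3$ use $\prod_{p\mid N}(1+p^{-1})\ll\log\log3N$. This gives the upper bound.

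For an integer $f\ge1$, let $\Gamma_f\subset\SL_2(\cO_\bK)$ be defined by the local conditions $H_a$ of \S\ref{sec:local-examples} at the prime powers $p^a$ exactly dividing $f$. It has level $f^3\cO_\bK$. If $n=1$, the bound is attained by the groups $\Gamma_0(f^2)$, by \eqref{eq:H0}. If $n=2$, it is attained by $\Gamma_{2^a}$, by \eqref{eq:quadratic-example}. If $n\ge4$, it is attained by all the $\Gamma_f$, by Proposition~\ref{prop:example}. If $n=3$, take $f=\prod_{p\le x}p^2$. By Proposition~\ref{prop:example}, each $p\le x$ contributes at least $1+p^{-1}-O(p^{-2})$ to \eqref{eq:product}, and always at least $1$. The product is $\gg\log x\gg\log\log N(\fn)$.
\end{proof}

For the multiplicities $a_\sigma$, the factor $\log\log$ in degree three disappears. The reason is that the lattices $M_v$ responsible for it are preserved by few units.

\begin{thm}\label{thm:global}
For $\Gamma$ and $\Lambda$ as in \S\ref{sec:global-setting},
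\[
\cR(\Gamma),\ \cR(\Lambda)\le C\,N(\fn)^{-c_n}\times\begin{cases}1&n\ne2,\\ \tau(m)&n=2,\end{cases}
\]
where $C$ depends only on $\bK$. If $n\notin\{3,4\}$, one can take $C=C_nh_\bK$ with $C_n$ depending only on $n$.
\end{thm}

\begin{proof}
For $n\ne3$ this follows from Propositions~\ref{prop:reduction} and~\ref{prop:tilde}. Let $n=3$, and let implied constants depend on $\bK$. Let $\Sigma$ be the set of large primes $p$ with $\beta(H_p)>1$, and put $k=|\Sigma|$. By \eqref{eq:product} and Theorem~\ref{thm:local},
\begin{equation}\label{eq:loss}
\chi(\Gamma)N(\fn)^{c_n}\ll\prod_{p\in\Sigma}\bigl(1+O(p^{-1})\bigr)\ll(\log(k+2))^{O(1)}\ll k+1.
\end{equation}
For $p\in\Sigma$, let $X_p^\circ$ be the set given by Theorem~\ref{thm:local}(iii). For $v\in X$, let $f$ be the product of the primes $p\in\Sigma$ with $v_p\in X_p^\circ$, and let $k(v)$ be their number.

We claim that $\iota'_v\gg1+k(v)$. Fix $\varepsilon\in U^+$ of infinite order, and let $A>1$ be the largest modulus of its conjugates. Some power $\varepsilon^j$ with $1\le j\le\iota'_v$ preserves $M_{v_p}$ for all odd $p$. By Theorem~\ref{thm:local}(iii), $\varepsilon^j\in\bZ+f\cO_\bK$. As $\varepsilon^j\notin\bQ$, it has two distinct conjugates. Their difference is $f$ times a non-zero algebraic integer, and all conjugates of this difference have modulus at most $2A^j$. Hence $3^{k(v)}\le f\le2A^j$, which proves the claim.

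Under the probability measure $\chi(\Gamma)^{-1}w_v^{-1}d\mu(v)$, the components $v_p$ are independent. For $p\in\Sigma$ the event $v_p\in X_p^\circ$ has probability at least $1/3$. Writing $1/(1+k(v))=\int_0^1t^{k(v)}dt$, we obtain
\[
\int_X\frac{d\mu(v)}{w_v\iota'_v}\ll\chi(\Gamma)\int_0^1\Bigl(\frac{2+t}3\Bigr)^kdt\le\frac{3\chi(\Gamma)}{k+1}.
\]
The theorem follows from \eqref{eq:loss} and Proposition~\ref{prop:reduction}.
\end{proof}

\subsection{Optimality}

When $\cO_\bK^*$ is infinite, a lower bound for $\widetilde\cR$ does not by itself give one for the number of cusps. We need moduli at which the units have small image. The construction is the usual one for integers with a small Carmichael function; compare \cite{EPS}. Let $u(f)$ be the order of the image of $\cO_\bK^*$ in $(\cO_\bK/f\cO_\bK)^*$.

\begin{lem}\label{lem:small-units}
For every $\epsilon>0$ there are infinitely many integers $f$ with $u(f)\le f^\epsilon$.
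\end{lem}

\begin{proof}
Fix $k\ge3$. Let $f$ be the product of the primes $p\le x$ which split completely in the Galois closure of $\bK(\zeta_k)$. This field has degree at most $n!\,\varphi(k)$. By Chebotarev's theorem, $\log f\ge(1+o(1))x/(n!\,\varphi(k))$ as $x\to\infty$.

Each of these primes splits completely in $\bK$ and is $1$ modulo $k$. So the exponent of $(\cO_\bK/f\cO_\bK)^*$ divides $k\lcm(1,\dots,\lfloor x/k\rfloor)$, whose logarithm is $(1+o(1))x/k$. The group $\cO_\bK^*$ is generated by at most $n$ elements. Hence
\[
\frac{\log u(f)}{\log f}\le n\cdot n!\,\frac{\varphi(k)}k+o(1),
\]
and $\varphi(k)/k$ can be made arbitrarily small.
\end{proof}

\begin{thm}\label{thm:optimal}
Suppose that $c>c_n$, or that $\bK$ is imaginary quadratic and $c=1/2$. Then
\[
N(\fn)^c\,\frac{|\Gamma\backslash\bP^1(\bK)|}{[\SL_2(\cO_\bK):\Gamma]}
\]
is unbounded as $\Gamma$ ranges over the congruence subgroups of $\SL_2(\cO_\bK)$.
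\end{thm}

\begin{proof}
If $\bK=\bQ$ or $\bK$ is imaginary quadratic, then $\tilde a_\sigma\le6$, and the assertion follows from the last part of Proposition~\ref{prop:tilde}.

In general let $n\ge2$ and $c>c_n$. The group $\Gamma_f$ has index $f$ in
\[
\Gamma'=\{g\in\SL_2(\cO_\bK)\mid g_{11}\equiv g_{22}\equiv1\bmod f,\ \ g_{21}\equiv0\bmod f^2\}.
\]
This is the conjugate of the principal congruence subgroup $\Gamma(f)$ by $\operatorname{diag}(1,f)$. So $\Gamma'$ and $\Gamma(f)$ have the same number of cusps. They have the same covolume, hence the same index $D$ in $\SL_2(\cO_\bK)$.

For every $\xi$ we have $[P_\xi:P_\xi\cap\Gamma(f)]=f^nu(f)$. So $\Gamma(f)$ has $h_\bK D/(f^nu(f))$ cusps, and its conjugate's subgroup $\Gamma_f$ has at least as many. Since $\Gamma_f$ has index $fD$ and level $\fn=f^3\cO_\bK$,
\[
\frac{|\Gamma_f\backslash\bP^1(\bK)|}{[\SL_2(\cO_\bK):\Gamma_f]}\ge\frac{h_\bK}{f^{n+1}u(f)}=\frac{h_\bK}{u(f)}\,N(\fn)^{-c_n}.
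\]
Lemma~\ref{lem:small-units} completes the proof.
\end{proof}

Theorems~\ref{thm:global} and~\ref{thm:optimal} together prove Theorem~\ref{thmA}.

\appendix
\section{Real quadratic fields and Wieferich primes}\label{app}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\Sigma$ be a finite set of odd primes unramified in $\bK$, and put $f=\prod_{p\in\Sigma}p^2$. We estimate $\cR(\Gamma_f)$ from below.

Fix $p\in\Sigma$ and write $\cO=\cO_\bK\otimes\bZ_p$. The local lattice $M_v$ is given by \eqref{eq:example-M} with $a=2$. It is stable under $\bZ_p+p^2\cO$, and it contains $\fd(p^{-6}y^2)$. Consider two disjoint sets of primitive vectors in $\cO^2$.

Let $Y_p$ be the set where $y\in p^3\cO_\fp$ for at least one $\fp\mid p$. On $Y_p$ the lattice $M_v$ is an ideal. Indeed, if $p$ is inert then $M_v=\cO$. If $p$ splits, the conditions in \eqref{eq:example-M} involve at most one factor of $\cO=\bZ_p\times\bZ_p$. By Lemma~\ref{lem:gamma0} and \eqref{eq:ball},
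\[
\int_{Y_p}\frac{d\mu}{w_v}\ge\int_{Y_p}\frac{d\mu}{\|p^{-6}y^2\|}=p^{-6}\Bigl(1-\prod_{\fp\mid p}\frac1{q_\fp+1}\Bigr)\ge p^{-6}(1-p^{-2}).
\]
Let $Y'_p$ be the set where $y\in p^2\cO^*$. There $w_v=p^2$, and
\[
\mu(Y_p')=p^{-4}\prod_{\fp\mid p}\frac{q_\fp-1}{q_\fp+1}\ge\frac{p^{-4}}4.
\]

If $v_p\in Y_p\cup Y'_p$ for all $p\in\Sigma$, then $\iota_v$ is at most the product of the $\iota(p^2)$ over those $p$ with $v_p\in Y'_p$. The level of $\Gamma_f$ has norm $\prod_{p\in\Sigma}p^{12}$, so Proposition~\ref{prop:reduction} gives
\[
N(\fn)^{1/2}\,\cR(\Gamma_f)\ge\frac\kappa2\prod_{p\in\Sigma}\Bigl(1-p^{-2}+\frac1{4\,\iota(p^2)}\Bigr).
\]
If \eqref{eq:zhao} holds with $c=1/2$, these products are bounded independently of $\Sigma$. Hence $\sum_p1/\iota(p^2)$ converges. For an unramified Wieferich prime we have
\[
\iota(p^2)=\iota(p)\le[(\cO_\bK/p\cO_\bK)^*:\bF_p^*]\le p+1,
\]
and the theorem follows.
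\end{proof}

\end{document}
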